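\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\textsc{CC}\xspace}
\newcommand{\NC}{\textsc{NC}\xspace}
\newcommand{\PTime}{\textsc{P}\xspace}
\newcommand{\mis}{\textsf{LFM Independent Set}\xspace}
\newcommand{\tp}{\textsf{Token Program}\xspace}
\newcommand{\mo}{\textsf{Merge Order}\xspace}
\newcommand{\am}{\textsf{Adaptive Minimum}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\title{It's Easy to See Why Average Linkage HAC is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average linkage Hierarchical Agglomerative Clustering (HAC) is a standard way to build a cluster hierarchy from a similarity graph. Bateni, Dhulipala, Gowda, Hershkowitz, Jayaram and \L\k{a}cki proved that it is hard in two senses. Combinatorial algorithms cannot solve it on sparse graphs in $O(n^{3/2-\epsilon})$ time unless the Combinatorial Boolean Matrix Multiplication Conjecture fails, and it is CC-hard on trees of diameter $4$.

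We give simpler proofs of both theorems. The original proofs work out the schedule on which HAC performs its merges. Ours inspect individual merges, using the fact that a cluster only merges with a nearest neighbor. On the sequential side, the analysis takes two short paragraphs and needs no induction. On the parallel side, the simpler argument also gives a stronger result: average linkage HAC is P-complete on trees of diameter $4$.
\end{abstract}

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) builds a hierarchy of clusters from the bottom up. It starts from singletons and keeps merging the two most similar clusters. When the data is given as a weighted graph, a common measure of similarity is \emph{average linkage}: the total weight between two clusters divided by the product of their sizes. The denominator is what makes this measure awkward to maintain. A cluster that gains a single vertex changes its similarity to all of its neighbors at once.

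How much does this cost? On graphs with $n$ vertices and $m$ edges, Dhulipala et al.~\cite{DELMS21} gave an exact algorithm running in $\tilde O(n\sqrt m)$ time. The same authors later showed that the problem is \PTime-complete on general graphs~\cite{DELMS22}. This left room for a near-linear time algorithm, and for \NC algorithms on restricted graphs. Bateni et al.~\cite{BDGHJL24} gave evidence against both. They proved a conditional lower bound of $n^{3/2-\epsilon}$ for combinatorial algorithms, and they proved hardness for the comparator circuit class \CC on trees of diameter $4$. Subsequent work established \CC-hardness for centroid linkage in high dimensions~\cite{BDFGHJL25}. We know of no other proof of either theorem of~\cite{BDGHJL24}.

Both proofs in~\cite{BDGHJL24} attach many leaves to a small graph, so that its vertices grow at a controlled rate. The effort then goes into showing that the vertices grow in lockstep, round after round.

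\subsection{Our Contributions}

We show that lockstep growth never has to be established. Our starting point is that, from the viewpoint of one cluster, a leaf attached with weight $1/\lambda$ looks exactly like a cluster of size $\lambda$ attached with weight $1$. A leaf is thus a test of whether a neighbor has reached a given size, and the test works whatever is happening elsewhere in the graph. We use this to reprove the two main hardness theorems of~\cite{BDGHJL24}. (We do not revisit the algorithms in that paper, or its secondary bound in terms of the matrix multiplication exponent.)

We begin with the sequential lower bound, Theorem~1 of~\cite{BDGHJL24}.

\begin{restatable}{theorem}{seqthm}\label{thm:seq}
Suppose that, for some $\epsilon>0$, a combinatorial algorithm solves average linkage HAC in $O(n^{3/2-\epsilon})$ time on graphs with $n$ vertices and $O(n)$ edges. Then the Combinatorial Boolean Matrix Multiplication (BMM) Conjecture is false.
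\end{restatable}

\noindent Our gadget is that of~\cite{BDGHJL24} with different weights; its authors credit Lau and Ritossa~\cite{LR21} as an inspiration. The original analysis perturbs the weights by a sufficiently small amount and follows the whole graph through every round by induction. Ours has no perturbation parameter and no rounds, and does not even need the order in which a vertex absorbs its leaves. Since the gadget returns a witness, a few more lines turn it into a BMM algorithm, so we also do not need to invoke the equivalence of BMM and triangle detection. Changing one block length extends the bound to match $n\sqrt m$ on denser graphs.

We then turn to parallel hardness. The second sentence below is Theorem~3 of~\cite{BDGHJL24}. The first, to our knowledge, is new.

\begin{restatable}{theorem}{parthm}\label{thm:par}
Average linkage HAC is \PTime-complete on trees of diameter $4$. In particular, it is \CC-hard on these trees.
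\end{restatable}

\noindent The saving is larger here. We keep the idea from~\cite{BDGHJL24} of a root that repeatedly picks the smallest of several growing stars. The original proof gives the vertices artificial initial sizes, maintains a five-part invariant through three kinds of subphases, and finally removes the initial sizes. We replace all of this with one estimate of the size of the root's cluster and one chain of three inequalities. These hold just as well when the edges at the root have different weights. That freedom lets the simulated process branch, which is the source of \PTime-hardness.

\section{Preliminaries}

The input is an undirected graph with positive edge weights. For disjoint vertex sets $X$ and $Y$, let $w(X,Y)$ be the total weight of the edges between them. Their \emph{similarity} is $w(X,Y)/(|X||Y|)$. Average linkage HAC starts with singleton clusters. As long as some two clusters have positive similarity, it merges a pair of maximum similarity. Its output is the \emph{dendrogram}, the binary forest that has a node for every cluster formed, where $X\cup Y$ is the parent of $X$ and $Y$ if they were merged. Our reductions are correct however ties are broken, and all of their weights are ratios of $O(\log n)$-bit integers.

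The \emph{apparent size} of a cluster $Z$, seen from another cluster $X$, is $|Z|/w(X,Z)$, or $\infty$ if $w(X,Z)=0$. If HAC merges $X$ with $Y$, then no other current cluster $Z$ is more similar to $X$ than $Y$ is. Cancelling $|X|$ gives
\begin{equation}\label{eq:nn}
\frac{|Y|}{w(X,Y)}\le \frac{|Z|}{w(X,Z)}. \tag{$\star$}
\end{equation}
That is, \emph{a cluster only merges with a neighbor of least apparent size}. This is the familiar fact that merged clusters are reciprocal nearest neighbors, the notion behind the nearest-neighbor chain algorithm~\cite{Ben82,Juan82}.

Every cluster induces a connected subgraph. Hence a leaf (a vertex of degree one) is either a singleton cluster, in which case we call it \emph{free}, or has been \emph{absorbed} by the cluster of its neighbor. We write $C_v$ for the current cluster of a vertex $v$.

\section{A Short Proof of the \texorpdfstring{\boldmath$\Omega(n^{3/2-\epsilon})$}{Sequential} Conditional Lower Bound}

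In this section we prove Theorem~\ref{thm:seq}, which refers to the following conjecture.

\begin{conjecture}[Combinatorial BMM; see~\cite{VW10}]\label{conj:bmm}
There is no $\delta>0$ for which a combinatorial algorithm computes the Boolean product of two $N\times N$ matrices in $O(N^{3-\delta})$ time.
\end{conjecture}

\noindent As usual, ``combinatorial'' informally excludes fast algebraic matrix multiplication. Our reduction only builds graphs and scans dendrograms.

Let $G$ be an unweighted graph in which each vertex $v$ carries a set $S_v\subseteq\{1,\dots,r\}$. Call an edge $uv$ \emph{good} if $S_u\cap S_v\neq\emptyset$. One run of HAC finds a good edge.

\begin{theorem}\label{thm:reduction}
If $G$ has $\ell$ vertices and $m$ edges, then in $O(\ell r+m)$ time we can build a weighted graph $G'$ with $\ell(r+1)$ vertices and $\ell r+m$ edges with the following property. From the dendrogram of $G'$ we can, in $O(\ell r)$ time, either find a good edge of $G$ or conclude that there is none.
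\end{theorem}

\noindent When $r=\ell$ and $S_v$ is the neighborhood of $v$, the good edges are the edges that lie in triangles. This recovers the reduction from triangle detection in~\cite{BDGHJL24}, with the same numbers of vertices and edges.

\subsection{Reduction}

\paragraph{Constructing $G'$}
Give every edge of $G$ weight $1$. To each vertex $v$ of $G$ attach new leaves $(v,1),\dots,(v,r)$. The edge to $(v,k)$ has weight $1/\lambda(v,k)$, where
\[
\lambda(v,k)=\begin{cases}k+\frac12&\text{if }k\in S_v,\\[2pt] k-\frac12&\text{if }k\notin S_v.\end{cases}
\]

\paragraph{Running HAC on $G'$}
A \emph{star} is a cluster that contains exactly one vertex $v$ of $G$, and so consists of $v$ and some of its new leaves. Seen from a star $C_v$, a free leaf $(v,k)$ has apparent size $\lambda(v,k)$, and an adjacent star has apparent size equal to its true size. Call a merge \emph{early} if it joins two stars, at least one of which has size at most $r$.

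\begin{lemma}\label{lem:early}
If an early merge joins $C_u$ and $C_v$, where $u$ and $v$ are vertices of $G$, then $uv$ is a good edge. Conversely, if $G$ has a good edge, then HAC makes an early merge.
\end{lemma}

\begin{proof}
The merged stars have positive similarity, so $uv$ is an edge. Say $k=|C_u|\le|C_v|$, so that $k\le r$. As $C_u$ has absorbed only $k-1$ leaves, some leaf $(u,h)$ with $h\le k$ is free. By~\eqref{eq:nn},
\[
k\;\le\;|C_v|\;\le\;\lambda(u,h)\;\le\; h+\tfrac12\;\le\; k+\tfrac12 .
\]
Hence $|C_v|=h=k$ and $\lambda(u,k)\ge k$, which means that $k\in S_u$. Since the two sizes are equal, we may exchange $u$ and $v$ to get $k\in S_v$.

Conversely, let $xy$ be an edge with $k\in S_x\cap S_y$. As $x$ and $y$ end up together, there is a first merge of two stars. Before it, neither $C_x$ nor $C_y$ absorbs a leaf of index $k$ or more. Indeed, the first of them to do so would see that leaf with apparent size at least $k+\frac12$ and the other star with size at most $k$, contrary to~\eqref{eq:nn}. So when two stars first merge, $C_x$ and $C_y$ have similarity at least $1/k^2\ge 1/r^2$. Two stars of size $r+1$ have smaller similarity than this, so the merge is early.
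\end{proof}

A single bottom-up pass over the dendrogram computes the size of every cluster, identifies the stars and their centers, and so finds an early merge if there is one. This proves Theorem~\ref{thm:reduction}.

\paragraph{Completing the Reduction}
We finish with the blocking argument of Vassilevska Williams and Williams~\cite{VW10}, which is short enough in our setting to give in full.

\seqthm*

\begin{proof}
We may assume $\epsilon\le\frac12$. To multiply $N\times N$ Boolean matrices $A$ and $B$, pad them so that $N=t^3$ for an integer $t$, and cut the index set into $t^2$ blocks of length $t$. Start with the all-zero matrix $M$, and process each of the $t^6=N^2$ triples $(I,K,J)$ of blocks as follows. Let $G$ be the bipartite graph on the disjoint union of $I$ and $J$ whose edges are the pairs $(i,j)$ with $M[i,j]=0$. Identifying $K$ with $\{1,\dots,t\}$, put
\[
S_i=\{k\in K: A[i,k]=1\}\quad(i\in I),\qquad S_j=\{k\in K: B[k,j]=1\}\quad(j\in J).
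\]
If Theorem~\ref{thm:reduction} finds a good edge $(i,j)$, set $M[i,j]=1$ and repeat with the updated $G$. Otherwise move to the next triple.

An entry $M[i,j]$ is set only if $A[i,k]=B[k,j]=1$ for some $k$. If such a $k$ exists, the entry is set before we leave the triple containing $(i,k,j)$. So $M$ ends up as the Boolean product. Each run of HAC sets a new entry or finishes a triple, so there are at most $2N^2$ runs. Each is on a graph with $2t(t+1)$ vertices and at most $3t^2$ edges. The total time is $O(N^2t^{3-2\epsilon})=O(N^{3-2\epsilon/3})$.
\end{proof}

\paragraph{Denser Graphs}
Fix $\alpha\in[1,2)$. Under Conjecture~\ref{conj:bmm}, the same proof rules out combinatorial $O(n^{1+\alpha/2-\epsilon})$ time on graphs with $O(n^\alpha)$ edges, which matches the exponent of the $\tilde O(n\sqrt m)$ algorithm. Just give the middle blocks $K$ length $r=\lceil t^{2/\alpha-1}\rceil\le t$. Each instance then has $n=\Theta(tr)$ vertices and $O(t^2)=O(n^\alpha)$ edges, and costs $O(t^2+t^2r/n^{\epsilon})$ to build and solve. There are $O(N^3/(t^2r))$ runs, for a truly subcubic total of $O(N^3/r+N^3/n^\epsilon)$.

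\section{Average Linkage HAC is \texorpdfstring{\PTime}{P}-Complete Even on Trees}

In this section we prove Theorem~\ref{thm:par}. All reductions are logspace many-one reductions. We use two standard facts. One is that $\CC\subseteq\PTime$~\cite{MS92,CFL14}, so that every \PTime-hard problem is \CC-hard. The other is the hardness of the lexicographically first maximal independent set.

\begin{problem}[\mis]
We are given a simple graph on $\{0,\dots,t-1\}$ and a vertex $s$. Scan the vertices in increasing order, and \emph{select} each one that has no previously selected neighbor. Decide whether $s$ is selected.
\end{problem}

\begin{theorem}[\cite{Cook85,GHR95}]\label{thm:mis}
\mis is \PTime-complete.
\end{theorem}

Theorem~\ref{thm:par} refers to the following decision version of HAC.

\begin{problem}[\mo]
Given a connected graph with rational weights and vertices $\rho,y,z$, decide whether average linkage HAC forms a cluster that contains $\rho$ and $y$ but not $z$.
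\end{problem}

\noindent This problem is in \PTime for any polynomial-time tie-breaking rule. The search version in~\cite{BDGHJL24} asks for the step at which two given vertices first share a cluster. Comparing its answers for $(\rho,y)$ and $(\rho,z)$ decides \mo. Our result therefore covers that version with two queries, where the reduction in~\cite{BDGHJL24} makes one for each child of the root.

Like~\cite{BDGHJL24}, we pass through a process that repeatedly removes the best remaining item. In their \am problem the rankings are used in a fixed order. In ours, the item removed determines which ranking comes next, somewhat as in the greedy path problem of Anderson and Mayr~\cite{AM87}.

\begin{problem}[\tp]
We are given a set of \emph{tokens}, each token $j$ having a positive integer \emph{stride} $b_j$ written in unary, and $Q\ge1$ \emph{lines} numbered from $0$. Line $q$ names two tokens: a \emph{first choice} $x_q$, and a \emph{fallback} $f_q$ that is named nowhere else in the program. Initially all tokens are available and a counter $c$ is $0$. While $c<Q$:
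\begin{enumerate}[nosep]
\item Take $x_c$ if it is available, and take $f_c$ otherwise. The token taken becomes unavailable.
\item Add the stride of that token to $c$.
\end{enumerate}
Given distinct tokens $y$ and $z$, where $y$ is promised to be taken, decide whether $y$ is taken while $z$ is still available.
\end{problem}

\noindent The counter strictly increases, so $f_c$ is always available when line $c$ is reached.

\begin{lemma}\label{lem:tp}
\tp is \PTime-hard.
\end{lemma}

\begin{proof}
We reduce from \mis by writing the rule ``if $v$ is still there, remove it and its neighbors'' as a program. By appending a vertex, assume that $t-1$ is isolated and $s<t-1$. There are $Q=t^2$ lines, and lines $vt,\dots,vt+t-1$ form the \emph{block} of $v$. The tokens are the vertices and the $Q$ fallbacks. For $0\le k<t$, the first choice $x_{vt+k}$ is $(v+k)\bmod t$ if that vertex is adjacent to $v$, and is $v$ otherwise. In particular $x_{vt}=v$. Each fallback $f_{vt}$ has stride $t$, and all other tokens have stride $1$. This program can be written in logspace.

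By induction on $v$, the counter reaches $vt$, and the vertices taken by then are exactly the selected vertices below $v$ and their neighbors. Indeed, given this for $v$, the token $v$ is available at line $vt$ if and only if $v$ is selected. If it is, the program visits every line of the block, after which $v$ and all its neighbors are gone. If it is not, the program takes $f_{vt}$ and skips the block. Either way the counter reaches $(v+1)t$.

So $f_{st}$ is taken, at line $st$, exactly when $s$ is not selected. The isolated vertex $t-1$ is taken later, at line $(t-1)t$. Set $y=t-1$ and $z=f_{st}$.
\end{proof}

It remains to make HAC run a token program.

\parthm*

\begin{proof}
We reduce from \tp to \mo. Let $B=1+2Q\sum_j b_j$. For each line $q$ and token $j$, define the \emph{price}
\[
p(q,j)=B+2q+\begin{cases}0&\text{if }j=x_q,\\ 1&\text{if }j=f_q,\\ 2&\text{otherwise.}\end{cases}
\]
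Prices lie in $[B,B+2Q]$ and are nondecreasing in $q$. At line $c$, the program takes the unique available token $j$ that minimizes $p(c,j)$.

The tree has a root $\rho$ whose children are the tokens, and the edge from $\rho$ to $j$ has weight $b_j$. Attach to $j$ leaves of \emph{levels} $0,\dots,Q-1$, in such numbers that, for every $q$,
\[
\text{$j$ and its leaves of level at most $q$ make up exactly $b_j\,p(q,j)$ vertices.}
\]
The edge from $j$ to a leaf of level $q$ has weight $b_j/(qB+\frac12)$. This tree has diameter $4$ and polynomial size, and it can be written in logspace.

Now run HAC. Call a token \emph{taken} if it lies in $C_\rho$, and \emph{available} otherwise. The cluster of an available token consists of that token and some of its leaves, so tokens are taken one at a time. At any moment, let $c$ be the sum of the strides of the taken tokens.

\begin{claim}\label{claim:price}
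If $c<Q$ and the next merge takes token $j$, then $p(c,j)\le p(c,k)$ for every available token $k$.
\end{claim}

\begin{proof}
Let $R=|C_\rho|$. Seen from the cluster of an available token $k$, the cluster $C_\rho$ has apparent size $R/b_k$, and a free leaf of $k$ of level $q$ has apparent size $(qB+\frac12)/b_k$. Call level $q$ \emph{open} if $qB<R$. An open level stays open. By~\eqref{eq:nn}, throughout the run:
\begin{enumerate}[label=(\roman*),nosep]
\item an available token absorbs only leaves of open levels;
\item a token is taken only when it has absorbed all of its leaves of open levels.
\end{enumerate}
Level $0$ is always open, so by (ii) the subtree of a taken token $i$ has at least $b_iB$ vertices in $C_\rho$. The whole subtree has at most $b_i(B+2Q)$ vertices. Summing over the taken tokens gives
\[
cB\;<\;R\;\le\;1+c(B+2Q)\;\le\;(c+1)B .
\]
Thus the open levels are exactly $0,\dots,c$. Applying (ii), then \eqref{eq:nn} at $C_\rho$, and then (i), we get
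\[
p(c,j)\;\le\;\frac{|C_j|}{b_j}\;\le\;\frac{|C_k|}{b_k}\;\le\;p(c,k).\qedhere
\]
\end{proof}

The tree is connected, so HAC eventually takes every token. If HAC and the program have taken the same tokens so far, then they have the same value of $c$, and if $c<Q$ then by Claim~\ref{claim:price} they take the same token next. Hence they agree until the program halts. The program therefore takes $y$ while $z$ is available if and only if some cluster contains $\rho$ and $y$ but not $z$. By Lemma~\ref{lem:tp}, \mo is \PTime-hard on trees of diameter $4$, and so it is also \CC-hard on them.
\end{proof}

\section{Conclusion}

We reproved the sequential and parallel hardness of average linkage HAC by treating each leaf as a test on the size of a neighboring cluster. This removes the need to track the full order of merges. It also shows that exact average linkage HAC on trees is not in \NC unless $\PTime=\NC$. Our trees have vertices of very high degree, whereas paths with polynomial aspect ratio admit \NC algorithms~\cite{BDGHJL24}. It would be interesting to know on which side trees of bounded degree and constant aspect ratio fall.

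\end{document}
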